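# Twin atomic beams with equal atom numbers from a depleted molecular Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dissociation of a molecular Bose-Einstein condensate in the fully quantum one-dimensional theory, with depletion, trapping and all elastic collisions. We prove a bound on the variance of the twin-beam number difference that grows only polynomially with the gain. For a large condensate at large detuning, the two beams contain exactly equal numbers of atoms with probability approaching one, however many molecules are converted.

---

Pairs of matter-wave beams with correlated atom numbers are a resource for interferometry and for tests of quantum mechanics with massive particles. Kheruntsyan and Drummond [1] proposed making them by photo-dissociation of a molecular Bose-Einstein condensate (BEC). They found perfect relative number squeezing for a uniform, undepleted condensate. Their simulation of a trapped, depleted condensate gave about 93% squeezing, with losses included and with atom-atom and atom-molecule collisions omitted. Strong squeezing has since been observed in a related waveguide source [2].

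Later analytic work has covered non-uniform sources at short times [3] and scattering into separate regions within Bogoliubov theory [4]. Both treat the source as a classical field, as does the numerical study of half-space counting in Ref. [5]. Depletion and collisions have been included in simulations, where the exact positive-$P$ method fails at long times [6,7]. Three-mode models can be followed analytically through depletion [8], but they conserve the number difference by construction. The multimode theory does not. A moving molecule can emit both atoms in one direction, two atoms of one beam can recombine, and an atom can be reflected by a molecule. To our knowledge, the combined effect of these processes has not been bounded.

In this paper we bound it, without linearization or factorization of moments. In a definite scaling limit, the *unnormalized* variance of the number difference tends to zero for pulse durations up to a power of the molecule number $N$. This goes far beyond the time, of order $\ln N$, at which an amplifying source is expected to be depleted. Standard rigorous mean-field estimates [9] grow exponentially with time and do not give such control.

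The proof uses charges that are conserved on the three-wave resonance, an idea due to Zakharov and Schulman [10]. We correct these charges by cubic and quartic terms, following the normal-form and modified-energy methods for classical waves [11]. We then bound the errors as many-body operators, uniformly in $N$.

We use the Hamiltonian of Ref. [1], in units with $\hbar=2m_1=k_0=1$. Here $m_1$ is the atomic mass and $k_0$ is the resonant wave number. With $a(k)$ annihilating atoms and $b(K)$ molecules,

$$
H=H_0+H_c+H_s+H_t,\qquad 
H_0=\int dk\,(k^2-1)\,a^\dagger a+\int dK\,\frac{K^2}{2}\,b^\dagger b . \tag{1}
$$

The conversion term is $H_c=\kappa[A(1)+A(1)^\dagger]$, with $\kappa\ge0$ constant during the pulse. For a real symmetric function $s$ we define

$$
A(s)=\gamma\int dk_1dk_2\,s(k_1,k_2)\,b^\dagger(k_1+k_2)\,a(k_1)\,a(k_2),\qquad \gamma=(8\pi)^{-1/2}. \tag{2}
$$

The term $H_s$ contains the contact interactions $U_{11}$, $U_{12}$ and $U_{22}$, of either sign. The molecular trap is $H_t=\int dq\,v(q)\int dK\,b^\dagger(K+q)b(K)$.

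All momenta are restricted to $[-\beta,\beta]$, with any $\beta\ge2$. Such a cutoff is present in any lattice simulation and is implicit in a one-dimensional description. The notation $x\lesssim y$ means $x\le Cy$, where $C$ depends only on $\beta$.

The atom and molecule numbers $N_1$ and $N_2$ have a conserved combination $N_1+2N_2$. We work in the space $N_1+2N_2\le2N$, where $H$ is bounded. Let $\nu\in(0,1]$ be any number such that

$$
N\kappa^2\le\nu,\qquad N|U_{ij}|\le\nu,\qquad \int dq\,(\nu+|q|)\,|v(q)|\le\nu^2 . \tag{3}
$$

The number difference is $D=N_+-N_-$, where $N_\pm$ count atoms of positive and negative momentum. The squeezing parameter of Ref. [1] is $V=\mathrm{Var}(D)/\langle N_1\rangle$. We measure the momentum spread by

$$
Q=\int dk\,(k^2-1)^2\,a^\dagger a+\int dK\left(2K^2+\frac{K^4}{8}\right)b^\dagger b ,
$$

which satisfies $0\le Q\lesssim N$.

Our main result is the following. For every normalized initial state and every $t\ge0$,

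$$
\|Q\Psi(t)\|\le C\,T^8\epsilon,\qquad 
\boxed{\ \|D\Psi(t)\|\le\|D\Psi(0)\|+C\,T^9\epsilon\ } \tag{4}
$$

where

$$
T=1+\nu t,\qquad \mu=(N\nu^2)^{1/4},\qquad \epsilon=\|Q\Psi(0)\|+\mu+\mu^4+N^{-1/4}.
$$

Mixed states are included by purification. If no atoms are present initially, then $D\Psi(0)=0$. Since $D$ is integer-valued, we obtain

$$
\mathrm{Prob}(N_+\ne N_-)\le\langle D^2\rangle\le C^2T^{18}\epsilon^2,\qquad 
V\le\frac{C^2T^{18}\epsilon^2}{\langle N_1\rangle}. \tag{5}
$$

To see where Eq. (4) comes from, we first consider a single conversion event. Write $k_{1,2}=K/2\pm r$, so that the energy mismatch is $\omega=2(r^2-1)$. For any real polynomial $f$, set

$$
F(K)=f(K/2+1)+f(K/2-1),\qquad G=\int dk\,f\,a^\dagger a+\int dK\,F\,b^\dagger b .
$$

The change $f(k_1)+f(k_2)-F(K)$ is even in $r$ and vanishes at $r=\pm1$. It therefore equals $\omega s$, where $s$ is a polynomial in $r^2$ and $K$. Thus $G$ is conserved in resonant conversion, whatever the momentum of the molecule. Since $[A(1),G]=A(\omega s)=-[H_0,A(s)]$, the operator $S_3=\kappa[A(s)+A(s)^\dagger]$ obeys

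$$
[H_c,G]+[H_0,S_3]=0 . \tag{6}
$$

We need two such charges, and from now on $G$ stands for either one:

| $G$ | $f(k)$ | $F(K)$ | $s$ |
|---|---|---|---|
| $Q$ | $(k^2-1)^2$ | $2K^2+K^4/8$ | $(k_1^2+k_2^2-2)/2+5K^2/4$ |
| $J$ | $(3k-k^3)/2$ | $-K^3/8$ | $-3K/4$ |

The second charge approximates $D$. Indeed,

$$
|\mathrm{sgn}\,k-(3k-k^3)/2|=\tfrac12(|k|-1)^2(|k|+2)\le(k^2-1)^2,
$$

and $|K|^3/8\le2K^2+K^4/8$. As $D$, $J$ and $Q$ commute,

$$
|D-J|\le Q. \tag{7}
$$

Call $\pm1$ the central momenta of an atom, and $0$ that of a molecule. Let $d$ be the distance of a particle's momentum from its nearest central value. In a product of field operators, or "legs", let $d_1\ge d_2$ be the two largest distances. The table gives three properties:

- A particle contributes at least $d^2$ to $Q$.
- Its contribution to $Q$ is $O(d^2)$, and its contribution to $J$ is its central momentum plus $O(d^2)$.
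- For both charges, $|s|\lesssim d_1$.

We now pass to the full Hamiltonian. The proof has four steps: a quartic correction to $G$, a bound on the remainder, control of $Q$, and control of $D$.

The first step concerns the operator

$$
B=[H_c,S_3]+[H_s,G].
$$

A direct bound on it would allow growth like $e^{C\nu t}$, so its main part must be removed. We have $[H_c,S_3]=\kappa^2(M-M^\dagger)$ with $M=[A(1),A(s)^\dagger]$. Normal ordering gives

$$
\begin{aligned}
M={}&2\gamma^2\!\int s(k_1,k_2)\,b^\dagger(k_1+k_2)\,b(k_1+k_2)\\
&+4\gamma^2\!\int s(k',p)\,b^\dagger(k+p)\,a^\dagger(k')\,a(k)\,b(k'+p)\\
&-\gamma^2\!\int s(k_1',k_2')\,\delta(k_1+k_2-k_1'-k_2')\,a^\dagger(k_1')a^\dagger(k_2')\,a(k_1)a(k_2).
\end{aligned} \tag{8}
$$

The first line is Hermitian and drops out. Hence $B$ is a momentum-conserving two-body operator, with kernel $O(\nu/N)$. We call the part coming from Eq. (8) the exchange kernel, and the part coming from $[H_s,G]$ the collision kernel.

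Let $\Omega$ be the incoming minus the outgoing value of $H_0$. For two atoms, $\Omega=2(r^2-r'^2)$. The exchange kernel is proportional to $s(k_1,k_2)-s(k_1',k_2')$, so it is $O(\kappa^2|\Omega|)$. For an atom and a molecule, the exchange kernel is $4\gamma^2\kappa^2[s(k',p)-s(k,p)]=O(\kappa^2|k-k'|)$, while

$$
\Omega=\tfrac12(k-k')(k+k'-2p). \tag{9}
$$

Divide the configurations of the four legs into three classes.

(i) *$d_1<1/4$.* The central momenta are integers, and the four offsets from them add up to less than one in modulus. Momentum conservation therefore holds separately for the central momenta and for the offsets. It follows that $d_1\le3d_2$, and that the collision kernel is $O(\nu d_1^2/N)=O(\nu d_1d_2/N)$.

In Eq. (9) we have $|k+p|,|k'+p|<1/4$. Then $k$ and $k'$ have the same sign, and

$$
|k+k'-2p|\ge2|k+k'|-\tfrac12\ge\tfrac52 .
$$

The whole exchange kernel is thus $O(\nu|\Omega|/N)$.

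(ii) *$d_1\ge1/4$ and $d_2<10^{-3}$.* One leg has free energy of modulus at least $1/32$. Each of the others has free energy of modulus at most $3\times10^{-3}$. Hence $|\Omega|>1/50$, and both kernels are $O(\nu|\Omega|/N)$.

(iii) *$d_1\ge1/4$ and $d_2\ge10^{-3}$.* Both kernels are $O(\nu d_1d_2/N)$.

Let $B'$ consist of the exchange kernel on (i) and both kernels on (ii), and put $B''=B-B'$. Define $S_4$ by dividing the kernel of $B'$ by $\Omega$. Its kernel is $O(\nu/N)$, and $[H_0,S_4]=-B'$. It is Hermitian, because $B'$ is anti-Hermitian and $\Omega$ changes sign when incoming and outgoing legs are interchanged. With $S=S_3+S_4$, Eq. (6) now gives the exact identity

$$
R\equiv[H,G+S]=B''+[H_c,S_4]+[H_s,S]+[H_t,G+S], \tag{10}
$$

in which the kernel of $B''$ is $O(\nu d_1d_2/N)$.

The second step is to bound $S$ and $R$. Let $\Pi_z$ project onto $Q\le z$, with $1\le z\lesssim N$, and set $u=(z/N)^{1/2}$. Then $u\lesssim1$ and $Nu\ge1$.

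Consider a normally ordered operator $X$ with $n\le6$ legs, including at least one creation and one annihilation operator. Suppose that it conserves $N_1+2N_2$ and transfers a fixed total momentum. Write its kernel as $w$ times the momentum delta function. We claim that

$$
\|X\Pi_z\|\lesssim N^{n/2}u^{n/2-1}\times
\begin{cases}
1,&|w|\le1,\\
u,&|w|\le d_1,\\
u^{3/2},&|w|\le d_1d_2 .
\end{cases} \tag{11}
$$

To prove this, note that $X$ changes $Q$ by a bounded amount. It is enough to estimate $\langle\Phi|X|\Psi\rangle$ for states supported in $Q\lesssim z$. Replace their momentum-space wave functions by their moduli, which preserves norms and supports. Replace $d_1$ by the sum of $d$ over legs, and $d_1d_2$ by the sum of products over pairs of distinct legs.

Writing the delta function as an integral over $x$, we bound each resulting term by

$$
\int dx\,\|\chi(x)\cdots\chi(x)\Phi\|\;\|\chi(x)\cdots\chi(x)\Psi\| . \tag{12}
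$$

Here $\chi(x)=\int dp\,e^{ipx}c(p)$, with $c=a$ or $b$. Up to two factors are replaced by $\chi_d(x)$, which carries the weight $d(p)$. For any $\Theta$ supported in $Q\lesssim z$,

$$
\begin{aligned}
\int dx\,\|\chi\Theta\|^2&\lesssim N\|\Theta\|^2, &\qquad \int dx\,\|\chi_d\Theta\|^2&\lesssim Nu^2\|\Theta\|^2,\\
\sup_x\|\chi\Theta\|^2&\lesssim Nu\|\Theta\|^2, & \sup_x\|\chi_d\Theta\|^2&\lesssim Nu^2\|\Theta\|^2 .
\end{aligned} \tag{13}
$$

The first line is Parseval's identity. The last bound is the Cauchy-Schwarz inequality on the finite momentum interval. The remaining one follows from

$$
\|\chi\Theta\|^2\le\int\frac{dp}{u^2+d^2}\int dp\,(u^2+d^2)\,\|c(p)\Theta\|^2\lesssim\frac{Nu^2+z}{u}\,\|\Theta\|^2 .
$$

Annihilation operators commute and never increase $Q$, so Eq. (13) can be iterated in any order. Apply the Cauchy-Schwarz inequality to Eq. (12). On each side, use the first line of Eq. (13) for one operator, choosing a weighted one if available, and the second line for the rest. Without weights this gives $N^{n/2}u^{n/2-1}$. The first weight on either side gains a factor $u$, and a second weight on the same side gains $u^{1/2}$. This proves Eq. (11).

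Every term of Eq. (10) contains at least one contraction. A second contraction removes two more legs and adds an integral over a bounded interval. By Eq. (11) it reduces the bound by the factor $Nu\ge1$, so only single contractions need be listed. For the trap we also use $|F(K+q)-F(K)|\lesssim|q|d_1$. Conditions (3) then give:

| Operator | Legs | Kernel bound | Norm on $Q\le z$ |
|---|---|---|---|
| $S_3$ | 3 | $\kappa d_1$ | $\mu z^{3/4}$ |
| $S_4$ | 4 | $\nu/N$ | $\mu^2z^{1/2}$ |
| $B''$ | 4 | $\nu d_1d_2/N$ | $\nu N^{-1/4}z^{5/4}$ |
| $[H_c,S_4]$, $[H_s,S_3]$ | 5 | $(\nu/N)^{3/2}$ | $\nu\mu z^{3/4}$ |
| $[H_s,S_4]$ | 6 | $(\nu/N)^2$ | $\nu^2z\lesssim\nu\mu z^{3/4}$ |
| $[H_t,G]$ | 2 | $\lvert q\,v(q)\rvert\,d_1$ | $\nu\mu^2z^{1/2}$ |
| $[H_t,S_3]$ | 3 | $\kappa\lvert v(q)\rvert(d_1+\lvert q\rvert)$ | $\nu\mu z^{3/4}+\nu\mu^3z^{1/4}$ |
| $[H_t,S_4]$ | 4 | $\nu\lvert v(q)\rvert/N$ | $\nu\mu^2z^{1/2}$ |

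Thus $\|S\Pi_z\|\lesssim\sigma(z)$ and $\|R\Pi_z\|\lesssim\nu\varphi(z)$, where

$$
\sigma(z)=\mu(z+\mu^4)^{3/4},\qquad \varphi(z)=\sigma(z)+N^{-1/4}z^{5/4}.
$$

Now cut the spectrum of $Q$ into unit intervals. The operators $S$ and $R$ connect each interval to a bounded number of its neighbors. Summing squared norms over the intervals gives, for every vector $\Theta$,

$$
\|\theta S\Theta\|\lesssim\|\theta\sigma\Theta\|,\qquad \|\theta R\Theta\|\lesssim\nu\|\theta\varphi\Theta\| . \tag{14}
$$

Here and below $\sigma=\sigma(Q+1)$ and $\varphi=\varphi(Q+1)$. The weight $\theta=\theta(Q)$ is any positive function with $\theta(x)\le(1+|x-x'|)^4\,\theta(x')$.

The third step controls $Q$, so we take $G=Q$. The term $z^{5/4}$ grows faster than $z$, and we handle it with a saturating function of $Q+S$. Let $\eta\in(0,1]$, to be fixed below, and define

$$
Z=\eta^4N,\qquad \Lambda=\frac{Z}{Z+Q},\qquad \tilde\Lambda=\frac{Z}{Z+Q+S}.
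$$

Suppose first that $Z\ge\max(1,C_1\mu^4)$, with $C_1$ a sufficiently large constant. Put $E=(Z+Q)^{-1}S$. For $\theta=1$ and for $\theta=\Lambda\varphi$, Eq. (14) gives

$$
\|\theta E\theta^{-1}\|\lesssim\mu Z^{-1/4}+\mu^4/Z ,
$$

and we choose $C_1$ to make this norm at most $1/2$. Then $\tilde\Lambda=(1+E)^{-1}\Lambda$ exists. Its Neumann series shows that $\|\theta\tilde\Lambda\Theta\|\le2\|\theta\Lambda\Theta\|$ for both weights.

Let $y=Z(1-\Lambda)=Q\Lambda$ and $Y=Z(1-\tilde\Lambda)$. The resolvent identities give

$$
Y-y=\tilde\Lambda S\Lambda,\qquad [H,Y]=\tilde\Lambda R\tilde\Lambda .
$$

Together with Eq. (14), these imply

$$
\|(Y-y)\Theta\|\lesssim\|\Lambda^2\varphi\Theta\|,\qquad \|[H,Y]\Theta\|\lesssim\nu\|\Lambda^2\varphi\Theta\| . \tag{15}
$$

We also have the elementary inequalities $\mu Q^{3/4}\le\eta Q+\eta^{-3}\mu^4$ and $Q^{1/4}\Lambda\le Z^{1/4}=\eta N^{1/4}$. Hence

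$$
\Lambda^2\varphi\lesssim\eta y+h,\qquad h=\mu+\eta^{-3}\mu^4+N^{-1/4}. \tag{16}
$$

For any bounded operator $O$, the Schrödinger equation implies

$$
\|O\Psi(t)\|\le\|O\Psi(0)\|+\int_0^t dt'\,\|[H,O]\Psi(t')\| . \tag{17}
$$

Apply this to $Y$, and let $m=\sup_{t'\le t}\|y\Psi(t')\|$. Equations (15) and (16) yield

$$
m\le\|Q\Psi(0)\|+C_2T(\eta m+h),
$$

with $C_2\ge1$ independent of $\eta$. Choose $\eta=1/(2C_2T)$, so that $m\lesssim\|Q\Psi(0)\|+Th$. Since $Q\lesssim N$, we have $Q=(1+Q/Z)\,y\lesssim\eta^{-4}y$. Therefore

$$
\sup_{t'\le t}\|Q\Psi(t')\|\lesssim T^4\|Q\Psi(0)\|+T^5(\mu+N^{-1/4})+T^8\mu^4 . \tag{18}
$$

It remains to treat the cases where this choice of $\eta$ gives $Z<C_1\mu^4$ or $Z<1$. In the first, $N\lesssim T^4\mu^4$. In the second, $N\lesssim T^4$, and so $N\lesssim T^5N^{-1/4}$. In both, Eq. (18) follows directly from $Q\lesssim N$. This proves the first inequality in Eq. (4).

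For the last step we take $G=J$ and apply Eq. (17) to $J+S$. The bound $Q\lesssim N$ gives

$$
\sigma\le\varphi\lesssim Q+\mu+\mu^4+N^{-1/4}.
$$

Using Eq. (14) with $\theta=1$, and Eq. (7) at both ends of the time interval, we find

$$
\|D\Psi(t)\|\le\|D\Psi(0)\|+CT\Big[\sup_{t'\le t}\|Q\Psi(t')\|+\mu+\mu^4+N^{-1/4}\Big].
$$

Inserting Eq. (18) completes the proof of Eq. (4). No constant has been exponentiated, so $C$ is at most a fixed power of $\beta$, up to a numerical factor. The cutoff may therefore grow as a sufficiently small power of $N$ in the limit taken below.

Physically, any process involving only particles near the central momenta conserves $D$, because $D$ then equals the sum of those central momenta. An imbalance requires a particle far from these values. Equation (18) shows that the parametric instability does not amplify the population of such particles exponentially.

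To apply the result, take $N$ molecules in a Thomas-Fermi wave function of half-length $L$, restricted to the allowed momenta, and set $\ell=k_0L\gg1$. The momentum distribution is bounded by a constant times $\ell(1+\ell|K|)^{-3}$. Averaging $F=2K^2+K^4/8$ over it gives

$$
\|Q\Psi(0)\|^2\le N^2\langle F\rangle^2+N\langle F^2\rangle\lesssim\frac{N^2\ln^2\ell}{\ell^4}+\frac{N}{\ell^2}.
$$

A coherent state of mean number $\bar N$ is covered by taking $N=2\bar N$. The omitted Poisson tail evolves separately and contributes an exponentially small amount to $\langle D^2\rangle$.

The peak gain rate is $g=\kappa(3N/4\ell)^{1/2}$, and the transit time through the cloud is $\ell$. Hold the gain per transit $g\ell$ and the interaction parameters $NU_{ij}\ell$ fixed, at arbitrary values. Let the trap be, for example, a Gaussian well of width proportional to $\ell$ and depth at most of order $1/\ell$. Then Eq. (3) holds with $\nu$ proportional to $1/\ell$, and $T$ is of order $1+gt$. For $N=\ell^\alpha$ with $0<\alpha<2$, Eq. (5) becomes

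$$
\mathrm{Prob}(N_+\ne N_-)\le\langle D^2\rangle\le C'\,(1+gt)^{18}N^{-\zeta},\qquad 
\zeta=\min\Big\{\frac12,\ \frac{2-\alpha}{2\alpha}\Big\}, \tag{19}
$$

where $C'$ depends only on the quantities held fixed. This tends to zero for all $gt=o(N^{\zeta/18})$, and in particular for $gt$ equal to any multiple of $\ln N$.

Denser condensates, with $2\le\alpha<4$, obey $\langle D^2\rangle\le C'(1+gt)^{18}N^2\ell^{-4}\ln^2\ell$. In that range we still obtain $V\to0$ whenever a fixed fraction of the molecules is converted within a time $gt=O(\ln N)$.

If $U_{11}=U_{12}=0$, as in Ref. [1], then $D$ is exactly conserved after the pulse. Free flight turns it into the number difference between the two half-lines. If collisions continue, Eq. (4) can be applied a second time with $\kappa=0$, which only raises the power of $T$.

Losses in flight and imperfect detection are easily added. If each atom is registered independently with probability $P$, binomial statistics give

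$$
V_{\rm det}=1-P+PV .
$$

In the limit (19), the measured noise is therefore just the fraction of atoms missed, provided $\langle N_1\rangle$ stays bounded away from zero.

The result has limitations. It is asymptotic, and we do not claim that its exponents are optimal. The simulation in Ref. [1] has $N\kappa^2\simeq0.9$ in our units, so Eq. (5) gives no useful number for that particular example. We have assumed a momentum cutoff and a bounded trap, and have omitted losses during the pulse. We also have not bounded the atom yield from below. The estimate on $\langle D^2\rangle$ holds whatever the yield is.

In summary, we have proved that the number difference of twin atomic beams is conserved in the multimode quantum theory, up to an error that is polynomial in the gain. This holds at arbitrary depletion, with trapping and all three kinds of elastic collision. In the limit (19) the error is much less than one atom. Counting one beam with an ideal detector then gives the exact atom number of the other with probability approaching one. This places the number-state preparation suggested in Ref. [1] on a rigorous footing in the depleted regime, where the beams are brightest.
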